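# A short proof that least squares superposition codes are reliable up to capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barron and Joseph proved that sparse superposition codes with a polynomial-size dictionary and approximate least squares decoding are reliable at every rate below the capacity of the Gaussian channel. We give a short, self-contained proof with the same section size, decoding tolerance and order of error exponent, and with an explicit constant. Repeated use of one Gaussian inequality bounds the probability of each number of mistakes by a single Gaussian tail. The theorem then follows from one elementary estimate.

## 1. Background and results

### Setting

Logarithms are natural. For $w\in\mathbb R^n$ put $|w|^2=\frac1n\sum_i w_i^2$, and write $N(q)$ for the law $N(0,qI_n)$. We scale the noise variance to $1$. The signal-to-noise ratio is $v>0$ and the capacity is $C=\frac12\log(1+v)$.

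The dictionary has $L\ge2$ sections of $B\ge 2$ columns each. The columns are independent $N(v/L)$ vectors. A codeword is a sum of one column from each section, so the rate is $R=(L\log B)/n$. Put $\Delta=C-R$.

Fix a message. Let $x_1,\dots,x_L$ be its columns and $x=\sum_i x_i$ its codeword. The receiver sees $Y=x+\varepsilon$, where $\varepsilon\sim N(1)$ is independent of the dictionary. Probabilities are over the dictionary and the noise. The bounds do not depend on the message, so they also hold for a random message.

A least squares decoder with tolerance $t\ge0$ returns any codeword $\hat x$ with
$$|Y-\hat x|^2\le|Y-x|^2+2t. \tag{1}$$
A *mistake* is a wrongly decoded section. Let $E_\ell$ be the event that some codeword with exactly $\ell$ mistakes satisfies (1).

Throughout, $\alpha=\ell/L$ ranges over $\{1/L,2/L,\dots,1\}$, and $0<\alpha_0\le1$. Define
$$C_\alpha=\tfrac12\log(1+\alpha v),\qquad h_\alpha=C_\alpha-\alpha C,\qquad r_\alpha=\frac1n\log\binom L\ell,\qquad s_\alpha=\frac{\alpha(1-\alpha)v}{1+\alpha v}.$$
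As a function on $[0,1]$, $h$ is concave and vanishes at both ends.

### The known theorem

The hypotheses of Barron and Joseph involve the function
$$D_1(d,s)=\max_{0\le\lambda\le1}\big\{\lambda d+\tfrac12\log(1-\lambda^2s)\big\}.$$
Let $d_\alpha\ge0$ solve $D_1(d_\alpha,s_\alpha)=r_\alpha$. Write $B=L^a$, and set
$$a_{v,L}=\max_{\alpha<1}\frac{R\log\binom L{\alpha L}}{D_1(h_\alpha,s_\alpha)\,L\log L}.$$
In their notation, $h_\alpha=\tilde\Delta_\alpha$, $d_\alpha=\Delta^{\min}_\alpha$ and $t=\delta_0/(2\sigma^2)$.

**Theorem A** (Barron and Joseph [1, Theorem 5]). *There is $c=c(v)>0$ with the following property. If $R<C$, $a\ge a_{v,L}$ and $t\le\frac12\min_{\alpha\ge\alpha_0}(\alpha\Delta+h_\alpha-d_\alpha)$, then*
$$\mathbb P(\text{mistakes}\ge\alpha_0L)\le2L\exp\{-nc\min(\alpha_0,\Delta,\Delta^2)\}.$$

The proof in [1] has four parts:

1. It decomposes a test statistic in two ways and splits its threshold, obtaining two bounds on $\mathbb P(E_\ell)$.
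2. It solves for $D_1$ in two regimes and studies its inverse.
3. It computes $a_v=\lim_L a_{v,L}$ by an endpoint analysis, with a case distinction at $v\approx15.8$.
4. It extracts the exponent from tangent lines to $D_1$ at suitably chosen reference points.

The later treatments I know follow this route. The main text of the journal version [2] and the monograph [3, Chapter 2] give the weaker exponent of order $\min(\alpha_0\Delta,\Delta^2)$. The order $\min(\alpha_0,\Delta^2)$ takes a further argument [2, Appendix C]. The extensions to Bernoulli and binomial dictionaries [4, 5] use the same decomposition.

### What is new

Define a penalty and a margin by
$$p_\alpha=\inf_{0<\lambda\le1}\Big(\frac{r_\alpha}\lambda+\frac{\lambda s_\alpha}2\Big),\qquad m_\alpha=C_\alpha-\alpha R-p_\alpha=\alpha\Delta+h_\alpha-p_\alpha .$$

**Theorem 1.** *For all $n,L,B,\ell$, if $0\le t\le m_\alpha$ then*
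$$\mathbb P(E_\ell)\le\exp\Big\{-\frac{n(m_\alpha-t)^2}{4\alpha v}\Big\}.$$

**Theorem 2.** *Suppose that $R<C$, that $p_\alpha\le h_\alpha$ for all $\alpha$, and that $t\le m_\alpha/2$ for all $\alpha\ge\alpha_0$. Then*
$$\mathbb P(\text{mistakes}\ge\alpha_0L)\le L\exp\{-nc\min(\alpha_0,\Delta^2)\},$$
*where*
$$c=\min\Big(\frac{\eta^2}{64v},\frac\eta{8v^3}\Big),\qquad \eta=(e^C+1)(\sinh C-C)>0.$$

Theorem 2 implies Theorem A. **Sections 2 and 3 contain the whole proof.** They use none of the four parts listed above and quote no result from the literature. The function $D_1$ appears only to check that the old hypotheses imply ours.

The main simplification is inequality (3) below. It shows that a certain form of bound is preserved by Gaussian averaging. We can therefore average out the randomness one layer at a time, and the variances simply add. The resulting factor $\alpha$ in the denominator of Theorem 1 explains the exponent: the margin is at least of order $\alpha$ for small $\alpha$, and at least of order $\Delta$ otherwise.

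Several ingredients are borrowed. Bounding a probability by a fractional power of itself is Gallager's device [6]. Polyanskiy [7] applied it twice in succession, with the Gaussian integral, in his random-access bound. The vector $\varepsilon+\alpha x$, which arises here as a conditional mean, appears in [1, Lemma 2]. The inequality $C<\sinh C$ is used in an equivalent form in [1, Lemma 4].

Section 4 recovers the side assertions in the statement of [1, Theorem 5]. The appendix extends the result to signed codes.

## 2. Proof of Theorem 1

Let $G\sim N(q)$, $w\in\mathbb R^n$ and $1+\theta q>0$. Completing the square and using $\log(1+z)\ge z/(1+z)$ gives
$$\mathbb E\,e^{-n\theta|w+G|^2/2}=(1+\theta q)^{-n/2}\exp\Big\{-\frac{n\theta|w|^2}{2(1+\theta q)}\Big\}\le\exp\Big\{-\frac{n\theta(|w|^2+q)}{2(1+\theta q)}\Big\}. \tag{2}$$
Taking $\theta=\rho/T$, we get, for $\rho,T>0$ and $u\ge0$,
$$\mathbb E\exp\Big\{-n\rho\,\frac{|w+G|^2+u}{2T}\Big\}\le\exp\Big\{-n\rho\,\frac{|w|^2+u+q}{2(T+\rho q)}\Big\}. \tag{3}$$

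Fix $\ell$ and abbreviate
$$y=\alpha v,\qquad \tau=1+y,\qquad b=\alpha(1-\alpha)v,\qquad \gamma=C_\alpha-\alpha R-t.$$
Thus $s_\alpha=b/\tau$ and $b+\alpha^2v=y$. Let $0<\mu\le\lambda\le1$ with $\mu\le\frac12$.

For a set $A$ of $\ell$ sections, put $x_A=\sum_{i\in A}x_i$. Let $E_A$ be the event that some codeword that is wrong exactly on $A$ satisfies (1).

**Step 1: average over the unsent columns.** At most $B^\ell=e^{n\alpha R}$ codewords are wrong exactly on $A$. Each has residual $\varepsilon+x_A+G$, where $G\sim N(y)$ is independent of $(\varepsilon,x,x_A)$. By Markov's inequality and the identity in (2) with $\theta=1$, it satisfies (1) with conditional probability at most
$$e^{nt+n|\varepsilon|^2/2}\,\tau^{-n/2}\,e^{-n|\varepsilon+x_A|^2/(2\tau)}.$$
The union bound gives
$$\mathbb P(E_A\mid\varepsilon,x,x_A)\le\exp\Big\{-n\Big[\gamma-\frac{|\varepsilon|^2}2+\frac{|\varepsilon+x_A|^2}{2\tau}\Big]\Big\}. \tag{4}$$

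**Step 2: average over the sent columns, given their sum.** The vector $x_A-\alpha x$ is $N(b)$. It is uncorrelated with $(\varepsilon,x)$, hence independent of it. A probability is at most its $\lambda$-th power, so we may raise the right side of (4) to the power $\lambda$. Apply (3) and sum over the $e^{nr_\alpha}$ sets $A$:
$$\mathbb P(E_\ell\mid\varepsilon,x)\le\exp\Big\{-n\lambda\Big[\gamma-\frac{r_\alpha}\lambda-\frac{|\varepsilon|^2}2+\frac{|\varepsilon+\alpha x|^2+b}{2(\tau+\lambda b)}\Big]\Big\}.$$

**Step 3: average over the sent codeword.** Raise the right side to the power $\mu/\lambda\le1$ and apply (3) to $\alpha x\sim N(\alpha^2v)$. With $z=\lambda b+\mu\alpha^2v\le y$,
$$\mathbb P(E_\ell\mid\varepsilon)\le\exp\Big\{-n\mu\Big[\gamma-\frac{r_\alpha}\lambda-\frac{|\varepsilon|^2}2+\frac{|\varepsilon|^2+y}{2(\tau+z)}\Big]\Big\}.$$

**Step 4: average over the noise.** The last two terms in the bracket add up to
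$$-\frac z{2(\tau+z)}-\frac k2\big(|\varepsilon|^2-1\big),\qquad\text{where}\quad k=1-\frac1{\tau+z}\le\frac{2y}{1+2y}\le\sqrt{y/2}.$$
Since $0\le\mu k\le\frac12$, inequality (2) with $\theta=-\mu k$ gives
$$\mathbb E\,e^{n\mu k(|\varepsilon|^2-1)/2}\le\exp\Big\{\frac{n\mu^2k^2}{2(1-\mu k)}\Big\}\le e^{n\mu^2y/2}.$$
Hence
$$\mathbb P(E_\ell)\le\exp\Big\{-n\mu\Big[\gamma-\frac{r_\alpha}\lambda-\frac z{2\tau}-\frac{\mu y}2\Big]\Big\}.$$

Given any $\lambda_0\in(0,1]$, take $\lambda=\max(\lambda_0,\mu)$. Then $r_\alpha/\lambda\le r_\alpha/\lambda_0$ and $z\le\lambda_0b+\mu y$. So the bracket is at least $\gamma-r_\alpha/\lambda_0-\lambda_0s_\alpha/2-\mu y$. Optimizing over $\lambda_0$ yields
$$\mathbb P(E_\ell)\le\exp\{-n\mu(m_\alpha-t-\mu y)\}.$$
The case $t=m_\alpha$ is trivial. Otherwise take $\mu=(m_\alpha-t)/(2y)$, which is at most $\frac14$ because $m_\alpha\le C_\alpha\le y/2$. ∎

## 3. Proofs of Theorem 2 and Theorem A

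The hypothesis $p_\alpha\le h_\alpha$ gives $m_\alpha\ge\alpha\Delta$. For small $\alpha$ we need a margin that does not shrink with $\Delta$. We obtain it from the hypothesis at $1-\alpha$, using $r_\alpha=r_{1-\alpha}$.

**Lemma.** *Under the hypotheses of Theorem 2, $m_\alpha\ge\alpha\eta/2$ whenever $\alpha\le2\eta/v^2$.*

*Proof.* Put
$$H=Ce^C-\sinh C=\sqrt{1+v}\,\Big(C-\frac v{2(1+v)}\Big)>0.$$
Since $v/2=e^C\sinh C$, we have
$$v/2-C-H=\eta. \tag{5}$$
In particular $H<v/2$. Also $\eta<v/2-C\le v^2/4$, so $\alpha<\frac12$.

Keep $b=\alpha(1-\alpha)v$. The AM–GM inequality, the hypothesis, and the tangent to the concave function $h$ at $1$ give
$$\sqrt{\frac{2r_\alpha b}{1+v}}\le\sqrt{2r_{1-\alpha}s_{1-\alpha}}\le p_{1-\alpha}\le h_{1-\alpha}\le\frac{\alpha H}{\sqrt{1+v}}.$$
Thus $r_\alpha\le\alpha^2H^2/(2b)$. The choice $\lambda=\alpha H/b=H/((1-\alpha)v)\le1$ now shows that
$$p_\alpha\le r_\alpha/\lambda+\lambda b/2\le\alpha H.$$
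Finally, $C_\alpha\ge\alpha v/2-\alpha^2v^2/4$, so (5) gives
$$m_\alpha\ge h_\alpha-p_\alpha\ge\alpha(\eta-\alpha v^2/4)\ge\alpha\eta/2.\qquad∎$$

**Proof of Theorem 2.** Let $\alpha\ge\alpha_0$. Since $t\le m_\alpha/2$, Theorem 1 gives $\mathbb P(E_\ell)\le\exp\{-nm_\alpha^2/(16\alpha v)\}$.

- If $\alpha\le2\eta/v^2$, the lemma gives $m_\alpha^2/\alpha\ge\alpha_0\eta^2/4$.
- Otherwise, $m_\alpha^2/\alpha\ge\alpha\Delta^2\ge2\eta\Delta^2/v^2$.

Sum over the at most $L$ values $\ell\ge\alpha_0L$. ∎

**Proof of Theorem A.** Suppose $\alpha<1$ and $D_1(d,s_\alpha)\ge r_\alpha$. Since $r_\alpha>0$ and $\log(1-z)\le-z$, some $\lambda\in(0,1]$ satisfies $\lambda d-\lambda^2s_\alpha/2\ge r_\alpha$. Hence $p_\alpha\le d$.

This applies to $d=d_\alpha$. It also applies to $d=h_\alpha$, because $a\ge a_{v,L}$ says exactly that $D_1(h_\alpha,s_\alpha)\ge r_\alpha$ for all $\alpha<1$. At $\alpha=1$ we have $p_1=h_1=d_1=0$.

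So $p_\alpha\le h_\alpha$ and $\alpha\Delta+h_\alpha-d_\alpha\le m_\alpha$ for every $\alpha$, and Theorem 2 applies. ∎

## 4. The side assertions of the original statement

The statement of [1, Theorem 5] also records two consequences and two intermediate bounds. None was needed above. We derive them for completeness.

**A bounded number of mistakes.** At $\alpha=1/L$ the hypothesis of Theorem 2 gives
$$\frac{\log L}n=r_\alpha\le p_\alpha\le h_\alpha\le\frac v{2L}. \tag{6}$$
If $\Delta^2\ge K/L$, Theorem 2 with $\alpha_0=K/L$ therefore gives
$$\mathbb P(\text{mistakes}\ge K)\le L^{1-2cK/v}.$$
This tends to zero for any constant $K>v/(2c)$.

**Fixed parameters.** Fix $\alpha_0$, $a>0$ and $R<C$, and let $L\to\infty$. Then $r_\alpha\le R\log2/(a\log L)\to0$ and $s_\alpha\le1$, so $p_\alpha\to0$ uniformly in $\alpha$. Eventually $m_\alpha\ge\alpha_0\Delta/2$ for all $\alpha\ge\alpha_0$. With the tolerance of Theorem 2, Theorem 1 gives
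$$\mathbb P(\text{mistakes}\ge\alpha_0L)\le Le^{-n\alpha_0^2\Delta^2/(64v)}.$$
This is exponentially small for every $a>0$, and in particular for $a>a_v$, as asserted in [1].

**The intermediate bounds.** Let $D$ be defined like $D_1$, but over all $\lambda\ge0$ with $\lambda^2s<1$. In the notation of Section 2, the two bounds are
$$\mathbb P(E_\ell)\le\tbinom L\ell e^{-nD_1(\gamma,\,y/\tau)}$$
and, for $0\le u\le\gamma$,
$$\mathbb P(E_\ell)\le\tbinom L\ell e^{-nD_1(\gamma-u,\,s_\alpha)}+e^{-nD(u,\,\alpha^2v/(1+\alpha^2v))}.$$

Both follow from (4), by the splitting used in [1]. Let $Z\sim N(q)$, and let $Z'\sim N(q')$ be $Z$ plus an independent Gaussian vector. Put
$$\xi(Z,Z')=\frac{|Z|^2}{2q}-\frac{|Z'|^2}{2q'},\qquad s=1-\frac q{q'}.$$
Two uses of the identity in (2) give $\mathbb E e^{n\lambda\xi}=(1-\lambda^2s)^{-n/2}$ for $\lambda\ge0$ with $\lambda^2s<1$.

With $W=\varepsilon+x_A$, the right side of (4) is $e^{-n(\gamma-\xi(\varepsilon,W))}$. Raising it to the power $\lambda\le1$, averaging, and summing over $A$ gives the first bound.

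For the second, put $U=\varepsilon+\alpha x$. Chernoff's bound for the event $\xi(\varepsilon,U)>u$ gives the last term. Outside this event, $\xi(\varepsilon,W)\le u+\xi(U,W)$, and the preceding argument gives the other term.

## Appendix: signed codes

The relation $nR=L\log B$ in [1, Theorem 5], and the proof given there, concern the code above. The set-up in [1] also mentions allowing a sign on each selected column, so we treat that variant too. Now $nR=L\log(2B)$, a wrong sign counts as a mistake, and $x_i$ denotes the signed column sent.

**Proposition.** *For signed codes, Theorem 2 holds with prefactor $2L$ and constant $c'=\min(c,e^{-11v}/22)$.*

*Proof.* Put $W=\varepsilon+x_A$, $u=1-|W|^2/\tau$ and $\Gamma_A=\{|x_A|^2\ge yu\}$. We claim that (4) still holds on $\Gamma_A$.

We may assume $|\varepsilon|^2\le\log\tau+|W|^2/\tau$, since otherwise the right side of (4) exceeds $1$. As $\log\tau\le y$, this gives $|W|^2-|\varepsilon|^2\ge-yu$.

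At most $e^{n\alpha R}$ codewords are wrong exactly on $A$. Consider one that uses $-x_i$ in a fraction $f$ of the sections of $A$. Its residual is $W+fx_A+G$, where $G\sim N((1-f^2)y)$ is independent of $(\varepsilon,x,x_A)$. Put $\tau'=\tau-f^2y$. On $\Gamma_A$,
$$|W+fx_A|^2=|W|^2+f(|W|^2-|\varepsilon|^2)+f(1+f)|x_A|^2\ge|W|^2+f^2yu=\tau-\tau'u.$$
Therefore
$$\log\tau'+\frac{|W+fx_A|^2}{\tau'}\ge\log\tau'+\frac\tau{\tau'}-u\ge\log\tau+1-u=\log\tau+\frac{|W|^2}\tau.$$
So the Markov bound of Step 1 is no larger than before, which proves the claim.

Steps 2–4 and Section 3 now apply to the events $E_A\cap\Gamma_A$. If $\Gamma_A$ fails, then $|x_A|^2/y$ or $|W|^2/\tau$ is below $\frac12$. By Markov's inequality and (2), each of these events has probability at most $e^{n/4}2^{-n/2}\le e^{-n/11}$. The total added probability is at most $2^{L+1}e^{-n/11}$.

If $n\ge22L$, this is at most $Le^{-n/22}$, which suffices. If $n<22L$, then (6) gives $L<e^{11v}$. In that case $nc'<1$ and the claimed bound exceeds $1$. ∎
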